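\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\oX}{\overline X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Sharp Weyl laws on conformally cusp manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
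For conformally exact cusp metrics, we prove that the Dirac operator obeys a two-term Weyl law with the optimal remainder $O(\lambda^{n-1})$ whenever its spectrum is discrete, whether or not the volume is finite. The same holds for fully elliptic operators of Laplace type and arbitrary cusp metrics. If exactness and full ellipticity are both dropped, even the leading term can fail.
\end{abstract}
\maketitle

\section{Introduction}

Let $L\geq0$ be an operator of Laplace type, for instance the square of a Dirac operator, on a bundle of rank $r$ over a closed Riemannian manifold $Y$ of dimension $n\geq2$. The number $N(\lambda)$ of eigenvalues of $L$ smaller than $\lambda^2$ satisfies \cite{Ho}
\[
N(\lambda)=c_n\Vol(Y)\lambda^n+O(\lambda^{n-1}),\qquad
c_n:=\frac{r\Vol(S^{n-1})}{n(2\pi)^n}.
\]
The remainder is $o(\lambda^{n-1})$ if the periodic geodesics form a set of Liouville measure zero \cite{DG}. We then call the metric \emph{aperiodic}.

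In this paper we prove the analogues of both statements on the open manifolds for which Moroianu \cite{Mo} found the leading term.

Let $X$ be the interior of a compact $n$-dimensional manifold $\oX$ with boundary $M$. Let $x$ be a boundary-defining function and set $t:=1/x$. A \emph{cusp metric} is a metric on $X$ given near $M$ by
\[
g_0=a_{00}\,dt^2+2\sum_j a_{0j}\,dt\,dy_j+\sum_{i,j}a_{ij}\,dy_i\,dy_j,
\]
where the matrix $(a_{\alpha\beta})$ is smooth in $(x,y)$ and positive definite down to $x=0$. Freezing the coefficients at $x=0$ gives a metric $g_\infty$ on $\R\times M$, which induces a metric $h$ on $M$. One calls $g_0$ \emph{exact} if $g_\infty=dt^2+h$. We study the metrics
\[
g_p:=x^{2p}g_0 ,
\]
whose volume densities we denote by $dv_p$. They are complete for $p\le1$ and have finite volume for $p>1/n$. Hyperbolic manifolds of finite volume occur for $p=1$, and metric horns for $p>1$. If $\oX$ is spin, $D_p$ and $D^h$ denote the Dirac operators of $(X,g_p)$ and $(M,h)$.

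Suppose that $g_0$ is exact, $D^h$ is invertible and $p>0$. Extending a theorem of B\"ar \cite{Ba2}, Moroianu showed that $D_p$ is essentially self-adjoint with discrete spectrum. His main result \cite[Theorem 3]{Mo} says that $N(\lambda)$ is asymptotic to an explicit multiple of $\lambda^n$, $\lambda^n\log\lambda$ or $\lambda^{1/p}$, according as $p>1/n$, $p=1/n$ or $p<1/n$. The proof gives no error term, and he suggested that the wave trace might provide one.

Gol\'enia and Moroianu \cite{GM1,GM2} obtained the corresponding leading terms for magnetic and Hodge Laplacians, and Ponge \cite{Po} has recently derived semiclassical versions. Remainders were estimated by Morame and Truc \cite{MT}, for magnetic Laplacians and $g_0=dt^2+h$ near $M$. Their bounds are $O(\lambda^{n-1}\log\lambda)$ for $\frac1{n-1}\le p\le1$ and $O(\lambda^{1/p})$ for $\frac1n<p<\frac1{n-1}$. For operators on Euclidean domains with thick cusps, treated as perturbations of a model with separated variables, sharp remainders are due to Ivrii; see \cite[\S3.2.2]{Iv}.

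We need two invariants. Let $V$ be the $g_\infty$-volume of $[0,1]\times M$, so that $V=\Vol(M,h)$ in the exact case. The \emph{renormalized volume} is
\[
\cV:=\lim_{R\to\infty}\Big(\Vol(\{t\le R\},g_p)-V\frac{R^{1-np}}{1-np}\Big),
\]
where the last term is replaced by $V\log R$ if $p=1/n$. For $p>1/n$ it is the volume of $(X,g_p)$. If $D^h$ is invertible, put $\zeta(D^h,s):=\Tr|D^h|^{-s}$ and
\begin{equation}\label{ZD}
Z(s):=\frac{\epsilon_n\,\Gamma(\frac{s-1}2)}{2\sqrt\pi\,\Gamma(\frac s2)}\,\zeta(D^h,s-1),
\end{equation}
with $\epsilon_n=1$ for odd $n$ and $\epsilon_n=2$ for even $n$. The meromorphic continuation of $Z$ is regular on $[n-1,\infty)$ except for a simple pole at $n$. Let $Z_0$ be the constant term of the Laurent series there. Define
\begin{equation}\label{W}
W(\lambda):=\begin{cases}
c_n\cV\lambda^n& \text{if } p>\frac1{n-1},\\[3pt]
c_n\cV\lambda^n+Z(1/p)\,\lambda^{1/p}&\text{if } 0<p\le\frac1{n-1},\ p\ne\frac1n,\\[3pt]
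nc_nV\lambda^n\log\lambda+(c_n\cV-c_nV+Z_0)\lambda^n&\text{if } p=\frac1n.
\end{cases}
\end{equation}

Our main result covers every case in which the Dirac spectrum of a conformally exact cusp metric is discrete. Here $r=2^{[n/2]}$, and $N(\lambda)$ counts the eigenvalues in $(-\lambda,\lambda)$.

\begin{theorem}\label{th1}
Let $\oX$ be spin, $g_0$ an exact cusp metric and $p\in\R$. Then $D_p$ has self-adjoint extensions. Such an extension has discrete spectrum if and only if either $p>1$, or $0<p\le1$ and $D^h$ is invertible. In all these cases
\begin{equation}\label{main}
N(\lambda)=W(\lambda)+O(\lambda^{n-1}).
\end{equation}
If $g_p$ is aperiodic, the remainder is $o(\lambda^{n-1})$.
\end{theorem}

When $g_0=dt^2+h$ near $M$, the criterion for discreteness was proved by Loya, Moroianu and Park \cite{LMP}; see also \cite{LP} for horns.

The order of the remainder does not depend on $p$. For small $p$ the leading term $\lambda^{1/p}$ is far larger than $\lambda^n$, yet nothing lies between the two, and the volume reappears in the second term. For $\frac1n<p\le\frac1{n-1}$ the roles are exchanged. For example, on a hyperbolic surface with $k$ cusps and discrete Dirac spectrum we find
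\[
N(\lambda)=\tfrac{\Vol(X)}{2\pi}\lambda^2-\tfrac{2k\log2}{\pi}\lambda+o(\lambda).
\]
This special case is also accessible through the Selberg trace formula \cite{St}.

In the invertible case neither spinors nor exactness matter. Let $\cE\to\oX$ be a Hermitian bundle of rank $r$. We call a differential operator $L$ \emph{admissible} if it is symmetric and non-negative on $C_c^\infty(X,\cE)\subset L^2(X,\cE,g_p)$, has principal symbol $|\cdot|^2_{g_p}$, and $x^{2p}L$ is a cusp differential operator. It is \emph{fully elliptic} if the normal operator $P(\xi)$ of $x^{2p}L$ is invertible for all $\xi\in\R$. These notions are recalled in Section~\ref{s2}. For $p>0$, a fully elliptic $L$ is essentially self-adjoint with discrete spectrum \cite[Section 4]{Mo}.

\begin{theorem}\label{th2}
Let $g_0$ be any cusp metric, $p>0$, and $L$ an admissible, fully elliptic operator. Define $W$ by \eqref{W}, where now $Z$ is the meromorphic continuation of
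\[
Z(s):=\frac1{2\pi}\int_\R\Tr P(\xi)^{-s/2}\,d\xi,\qquad\re s>n.
\]
Then \eqref{main} holds, with remainder $o(\lambda^{n-1})$ if $g_p$ is aperiodic.
\end{theorem}

This applies to the squares of the twisted and the non-exact fully elliptic Dirac operators of \cite{Mo}, and to the fully elliptic Laplacians of \cite{GM1,GM2}. It removes the logarithm from the first bound of \cite{MT} and turns the second into an asymptotic term.

The next two results show that neither the conclusion nor the hypotheses can simply be improved.

\begin{theorem}\label{th3}
In each case of Theorem \ref{th1} where the spectrum is discrete, one can change $g_0$ inside any given ball of $X$ so that the remainder in \eqref{main} is not $o(\lambda^{n-1})$.
\end{theorem}

\begin{theorem}\label{th4}
There is a non-exact cusp metric on a spin manifold of dimension $6$ such that, for every $p\in(1,2]$, the operator $D_p$ is essentially self-adjoint with discrete spectrum and $N(\lambda)\ge c\lambda^{1/(2p-2)}$ for large $\lambda$, with $c>0$. In particular, for $1<p<13/12$ the volume is finite but $N(\lambda)/\lambda^6\to\infty$.
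\end{theorem}

Here is the plan of the proof. On the part of the end where $t$ is of size $T$, the frequency with respect to $g_0$ is $\mu=\lambda T^{-p}$. The local Weyl law gives an error $O(T\mu^{n-1})$ there, which is too large by the factor $T$. We gain this factor because translation in $t$ increases the weight $t^{2p}$, and therefore moves the spectrum monotonically. Averaging over translations, and then making the translation complex, gives bounds for resolvent traces up to the real axis. The resulting errors $O(\mu^{n-1})$ add up over dyadic $T$ to $O(\lambda^{n-1})$.

The treatment of a cusp as a semiclassical problem with an operator-valued symbol, and this kind of monotonicity (microhyperbolicity), go back to Ivrii \cite{Iv}. Almost analytic extension in a translation parameter is a device of Dimassi and Sj\"ostrand \cite[Chapter 12]{DS}; see also \cite{ADF}. We need a version which is uniform in the two independent parameters $T$ and $\mu$, and we prove it in Sections~\ref{s4} and~\ref{s5}.

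\section{Cusp operators on the end}\label{s2}

Fix a product decomposition near $M$, so that the end of $X$ is $(t_0,\infty)\times M$. Identify $\cE$ with the pull-back of $\cE|_M$, isometrically and smoothly in $x$. Multiply sections by the square root of $dv_p/(dt\,dv_h)$, which is $t^{-np/2}$ times a positive smooth function of $(x,y)$. The $L^2$ space of the end becomes $L^2((t_0,\infty),dt;L^2(M,\cE))$. We always work in this trivialization.

Put $D_t=-i\partial_t$. A \emph{cusp differential operator} of order $k$ has on the end the form $\sum_{j\le k}P_j(x)D_t^j$, where $P_j(x)$ is a differential operator of order $k-j$ on $M$, smooth in $x$ down to $x=0$. Its \emph{normal operator} is $\sum_jP_j(0)\xi^j$. This agrees with \cite{Mo} up to conjugation and the sign of $\xi$.

Choose a unitary connection $\nabla$ on $\cE|_M$ and set
\[
Ju:=(D_tu,-i\nabla u,u),\qquad J_\xi v:=(\xi v,-i\nabla v,v).
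\]
These are sections of $\cF:=\cE\oplus(T^*M\otimes\cE)\oplus\cE$.

\begin{lemma}\label{form}
If $L$ is admissible, then $L=J^*t^{2p}Q(1/t)J$ on the end. Here $Q(x)$ is a Hermitian endomorphism of $\cF$, smooth down to $x=0$, whose block on the first two summands is the dual metric of $g_0$. Moreover $P(\xi)=J_\xi^*Q(0)J_\xi\ge0$. If $L$ is fully elliptic, there are $c>0$ and $t_1$ such that $P(\xi)\ge cJ_\xi^*J_\xi$ and
\begin{equation}\label{coerc}
\la Lu,u\ra\ge c\|t^pJu\|^2\qquad\text{for } u\in C_c^\infty(\{t>t_1\}).
\end{equation}
\end{lemma}

\begin{proof}
After subtracting the term given by the dual metric, we are left with a symmetric operator which is $t^{2p}$ times a cusp operator of order $1$. It equals half the sum of itself and its adjoint, and this provides the other blocks of $Q$. Testing $L\ge0$ on $t^{-p}f(t/T)e^{it\xi}v$, with $f\in C_c^\infty(0,\infty)$ and $T\to\infty$, gives $P(\xi)\ge0$.

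The bound $P(\xi)\ge cJ_\xi^*J_\xi$ holds for large $|\xi|$ because the principal block is positive. For bounded $\xi$ it follows from invertibility and compactness. The Fourier transform then gives $J^*Q(0)J\ge cJ^*J$. This implies \eqref{coerc}, since $Q(1/t)-Q(0)=O(1/t)$ and $|J(t^pu)-t^pJu|\le Ct^{-1}|t^pJu|$.
\end{proof}

From now on $p>0$ unless stated otherwise. Fix $0\le\varphi\in C_c^\infty(\frac12,2)$ with $\int\varphi(\tau)\,d\tau/\tau=1$, and put $\varphi_T:=\varphi(t/T)$. For large $R$ we have a partition of unity
\begin{equation}\label{part}
1=\chi_R+\int_R^\infty\varphi_T\,\frac{dT}T,\qquad 0\le\chi_R\in C_c^\infty(X).
\end{equation}
Define
\begin{gather*}
\kappa(\mu):=\frac1{2\pi}\int_\R\Tr\mathbf 1_{[0,\mu^2)}(P(\xi))\,d\xi,\qquad
m(s):=\int\varphi(\tau)\tau^{-ps}\,d\tau,\\
G(\mu):=\int\varphi(\tau)\,\kappa(\mu\tau^{-p})\,d\tau,\qquad
K(\mu):=G(\mu)-c_nVm(n)\mu^n .
\end{gather*}
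If $L$ is fully elliptic, then $\kappa$ and $G$ vanish near $0$, and $Z(s)=\int\mu^{-s}d\kappa(\mu)$.

\section{Review of local Weyl laws}\label{s3}

\subsection{Band-limited approximation}
Every rapidly decreasing function $\eta$ is dominated by a Schwartz function whose Fourier transform is supported in a prescribed neighborhood of $0$. Indeed, it suffices to convolve $s\mapsto\sup_{|u-s|\le1}|\eta(u)|$ with a non-negative function of the latter kind whose integral over $[-1,1]$ is $1$.

Fix even real Schwartz functions $\rho,\omega$ with Fourier transforms supported in $[-1,1]$, such that $\hat\rho=1$ near $0$ and $\omega(s)\ge\int_{|u|\ge|s|}|\rho(u)|\,du$. For $\lambda,S>0$ put $\rho_S(s):=S\rho(Ss)$ and
\begin{equation}\label{fpm}
f_\pm(s):=(\rho_S*\mathbf 1_{(-\lambda,\lambda)})(s)\pm\big(\omega(S(s-\lambda))+\omega(S(s+\lambda))\big).
\end{equation}
These functions are even, $\supp\hat f_\pm\subset[-S,S]$, and $f_-\le\mathbf 1_{(-\lambda,\lambda)}\le f_+$.

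\subsection{Compactly supported weights}
Let $L$ be any non-negative self-adjoint extension of an operator of Laplace type on an $n$-dimensional Riemannian manifold $Y$, which need not be complete. Put $E_\lambda:=\mathbf 1_{[0,\lambda)}(\sqrt L)$.

If $u$ has compact support, then $\cos(\sigma\sqrt L)u$ is the usual solution of the wave equation for as long as the latter has compact support. This follows from uniqueness for the abstract wave equation. So the following short-time expansion, classical on closed manifolds (\cite{Ho,DG}; see \cite{LS} for bundles), holds on $Y$.

Given a compact subset of $Y$, there is $\delta>0$ with the following property. Let $B$ be a classical pseudodifferential operator of order $0$, with scalar principal symbol $b$ and kernel supported over that set. Let $\eta$ be a Schwartz function with $\supp\hat\eta\subset[-\delta,\delta]$, and write $F^\eta_\lambda:=\eta(\lambda-\sqrt L)+\eta(\lambda+\sqrt L)$. Then
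\begin{equation}\label{short}
\Tr(BF^\eta_\lambda)=\frac{r\lambda^{n-1}}{(2\pi)^n}\int_\R\eta\int_{S^*Y}b+O(\lambda^{n-2}),\qquad\lambda\to\infty.
\end{equation}
If $B$ is multiplication by a function and $\eta$ is even, the error is $O(\lambda^{n-3})$, since the Hadamard expansion proceeds in steps of two.

The next lemma is standard on closed manifolds. We include the proof because $Y$ may be incomplete. Part (b) is the argument of \cite{DG}.

\begin{lemma}\label{local}
Let $0\le\chi\in C_c^\infty(Y)$.
\begin{itemize}
\item[(a)] $\Tr(\chi E_\lambda)=c_n\lambda^n\int_Y\chi+O(\lambda^{n-1})$.
\item[(b)] The remainder is $o(\lambda^{n-1})$ if almost every geodesic is complete and not periodic.
\item[(c)] For even $f\in C_c^\infty(\R)$,
\[
\Tr\big(\chi f(\sqrt L/\lambda)\big)=nc_n\lambda^n\int_Y\chi\int_0^\infty f(s)s^{n-1}ds+O(\lambda^{n-3/2}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
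Define an even positive tempered measure by $\nu(f):=\Tr(\chi(f(\sqrt L)+f(-\sqrt L)))$. Then $\eta*\nu(\lambda)=\Tr(\chi F^\eta_\lambda)$, and \eqref{fpm} gives
\begin{equation}\label{taub}
\Big|\Tr(\chi E_\lambda)-\int_0^\lambda\rho_S*\nu\Big|\le(\omega(S\,\cdot)*\nu)(\lambda).
\end{equation}
By \eqref{short}, $\rho_\delta*\nu(s)=nc_n|s|^{n-1}\int\chi+O((1+|s|)^{n-3})$. Hence $\int_0^\lambda\rho_\delta*\nu=c_n\lambda^n\int\chi+O(\lambda^{n-3/2})$, and (a) follows with $S=\delta$. Part (c) follows too, because $f(\cdot/\lambda)-\rho_\delta*f(\cdot/\lambda)$ is $O(\lambda^{-\infty})$ in the Schwartz space.

For (b), we claim that $\eta*\nu(\lambda)=o(\lambda^{n-1})$ whenever $\hat\eta\in C_c^\infty(\R\setminus0)$. Let $\supp\hat\eta\subset[-S,S]$. Consider the unit covectors over a compact neighborhood of $\supp\chi$ whose geodesic is not defined on $[-S,S]$, or has period at most $S$. They form a compact null set. Given $\eps>0$, choose $B$ microsupported away from this set with $\int_{S^*Y}\chi|1-b|^2\le\eps^2$.

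For $|\sigma|\le S$, the geodesics issued from the microsupport of $B$ stay in a compact set. By the parametrix construction and Duhamel's formula, $\cos(\sigma\sqrt L)\chi B$ is therefore a sum of Fourier integral operators associated with the geodesic flow at times $\pm\sigma$, up to a smooth kernel. None of these geodesics closes up, so the trace is smooth for $0<|\sigma|\le S$. Thus $\Tr(\chi BF^\eta_\lambda)=O(\lambda^{-\infty})$.

Next choose $\eta_0\ge|\eta|$ as in \eqref{short}. By the Cauchy--Schwarz inequality,
\[
|\Tr(\chi(1-B)F_\lambda^\eta)|^2\le\Tr(\chi F_\lambda^{\eta_0})\Tr\big((1-B)^*\chi(1-B)F_\lambda^{\eta_0}\big)\le(C\eps^2+o(1))\lambda^{2n-2}.
\]
This proves the claim.

Applying the claim to the Schwartz primitive of $\rho_S-\rho_\delta$ gives $\int_0^\lambda(\rho_S-\rho_\delta)*\nu=o(\lambda^{n-1})$. Now split $\omega(S\,\cdot)$ into a function as in \eqref{short} and a function as in the claim. The right-hand side of \eqref{taub} is then at most $(C/S+o(1))\lambda^{n-1}$, with $C$ independent of $S$. Let $S\to\infty$.
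\end{proof}

Almost every geodesic of $(X,g_p)$ is complete. Indeed, a geodesic which ceases to exist before time $S$ meets $\{t=R\}$ before that time, for all large $R$. The set of unit covectors whose geodesic meets this hypersurface within time $S$ has measure at most $CS$ times its area, and the area is $O(R^{-p(n-1)})$. So part (b) applies whenever $g_p$ is aperiodic.

\begin{cor}\label{KZ}
For every admissible $L$ we have $K(\mu)=O(\mu^{n-3/2})$ for $\mu\ge1$. If $L$ is fully elliptic, then $Z$ extends meromorphically to $\re s>n-\frac32$, with $n$ as its only real pole, and
\begin{equation}\label{mellin}
\frac{m(s)Z(s)}s=\frac{c_nVm(n)}{s-n}+\int_0^1G(\mu)\frac{d\mu}{\mu^{s+1}}+\int_1^\infty K(\mu)\frac{d\mu}{\mu^{s+1}}.
\end{equation}
\end{cor}

\begin{proof}
Apply Lemma \ref{local}(c) to $P(D_t)$ on $(\R\times M,g_\infty)$, with $\chi=\chi(t)$ of integral $1$ and $f(s)=\int_{\tau^p|s|<1}\varphi(\tau)\,d\tau$. By the Fourier transform in $t$, the trace at the parameter $\mu$ equals $G(\mu)$. This gives the bound for $K$. For $\re s>n$ both sides of \eqref{mellin} equal $\int_0^\infty G(\mu)\mu^{-s-1}d\mu$. Finally, $m$ is entire and positive on $\R$.
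\end{proof}

\section{Resolvent traces on a long cylinder}\label{s4}

Let $\TT:=\R/2\pi\mathbb Z$, with variable $\tau$. Fix $\mu_0>0$. Our parameters are $\mu\ge\mu_0$ and $T\ge1/\mu_0$, and we put $\hbar:=1/(T\mu)\le1$. Constants may depend on $\mu_0$, but never on $T$ or $\mu$. Set
\[
\cJ u:=(\hbar D_\tau u,-i\mu^{-1}\nabla u,\mu^{-1}u),\qquad
\cJ_\xi v:=(\xi v,-i\mu^{-1}\nabla v,\mu^{-1}v),
\]
and $jv:=(\xi v,\eta\otimes v,0)$ for $(y,\eta)\in T^*M$. To $q\in C^\infty(\TT\times M,\End\cF)$, not necessarily Hermitian, we attach
\[
H_1(q):=\cJ^*q\cJ,\qquad H_2(q):=\cJ_\xi^*q(\tau)\cJ_\xi,\qquad H_3(q):=j^*q(\tau,y)j .
\]
Thus $H_1$ is an operator on $\TT\times M$, $H_2$ is a family of operators on $M$ indexed by $(\tau,\xi)$, and $H_3$ is a function of $(\tau,\xi,y,\eta)$.

Let $\cQ$ be the space of those $q$ for which $H_3(q)$ is scalar. A subset of $\cQ$ is called \emph{uniform} if it is bounded in $C^\infty$ and $\re H_3(q)\ge c(\xi^2+|\eta|^2)$ on it, for some $c>0$. For $\psi\in C^\infty(\TT)$ and suitable functions $F$ put
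\begin{align*}
I_1(\psi,q;F)&:=\Tr\big(\psi F(H_1(q))\big),\\
I_2(\psi,q;F)&:=\frac1{2\pi\hbar}\int\psi(\tau)\Tr F(H_2(q))\,d\tau\,d\xi,\\
I_3(\psi,q;F)&:=\frac{rT\mu^n}{(2\pi)^n}\int\psi(\tau)F(H_3(q))\,d\tau\,d\xi\,dy\,d\eta .
\end{align*}
Fix $b\ge2$ and let $F_z(s):=(s-z)^{-1}(s+b)^{-n}$. For $0<d\le1$, call $(q,z)$ \emph{$d$-regular} if $H_i(q)-z$ and $H_i(q)+b$ have inverses of norm at most $1/d$, for $i=1,2,3$ and all values of the variables.

\begin{lemma}\label{traces}
There is an integer $k=k(n)$ with the following property. Let $q$ range over a uniform set, and $\psi,z$ over bounded sets. If $(q,z)$ is $d$-regular, then the quantities $I_i=I_i(\psi,q;F_z)$ satisfy
\[
|I_i|\le CT\mu^nd^{-k},\qquad|I_1-I_2|\le C\mu^{n-1}d^{-k},\qquad|I_2-I_3|\le CT\mu^{n-1}d^{-k}.
\]
They are holomorphic in $q$. The same bounds hold for their first and second derivatives in $q$, in directions taken from a bounded subset of $\cQ$.
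\end{lemma}

\begin{proof}
We allow $k$ to increase finitely many times. Let $\Lambda:=1+\cJ^*\cJ$ and $\Lambda_\xi:=1+\cJ_\xi^*\cJ_\xi$. In the coordinates $(\tau/\hbar,\mu y)$, the operators $\Lambda$ and $H_1$ are uniformly strongly elliptic with uniformly smooth coefficients. Summing interior estimates over unit balls gives
\[
\|\Lambda^{l+1}u\|\le C_l(\|\Lambda^lH_1u\|+\|u\|),\qquad l=0,1,\dots
\]
The same holds for $\Lambda_\xi$ and $H_2$, uniformly in $(\tau,\xi)$: freeze $\tau$ in the coefficients and apply the interior estimates to $e^{i\xi\tau'}v(y)$, $\tau'\in\R$. So each of the resolvents gains one power of $\Lambda$, respectively $\Lambda_\xi$, with norm at most $C/d$.

The Weyl upper bound on $M$ gives
\[
\Tr\Lambda_\xi^{-n-1}\le\frac{C\mu^{n-1}}{1+\xi^2},\qquad
\Tr\Lambda^{-n-1}=\sum_{l\in\mathbb Z}\Tr\Lambda_{\hbar l}^{-n-1}\le CT\mu^n .
\]
Hence the trace norms satisfy
\begin{equation}\label{tn}
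\|F_z(H_1)\|_1\le CT\mu^nd^{-k},\qquad
\|F_z(H_2)\|_1+\|\partial_\xi F_z(H_2)\|_1\le\frac{C\mu^{n-1}d^{-k}}{1+\xi^2}.
\end{equation}
This bounds $I_1$ and $I_2$. For $I_3$ use $|F_z(H_3)|\le Cd^{-k}(1+\xi^2+|\eta|^2)^{-n-1}$.

For a family $a(\tau,\xi)$ of operators on $M$, define $\operatorname{Op}(a)(e^{il\tau}v):=e^{il\tau}a(\tau,\hbar l)v$. Expanding $a$ in a Fourier series in $\tau$ shows that $\|\operatorname{Op}(a)\|\le C\sup(\|a\|+\|\partial_\tau^2a\|)$. Take $a=\psi F_z(H_2)$. By Leibniz' rule,
\[
(H_1-z)(H_1+b)^n\operatorname{Op}(a)=\psi+\hbar\operatorname{Op}(e),\qquad
e=\sum_{l\le2n+2}e_l\,\partial_\tau^la,
\]
where the operators $e_l\Lambda_\xi^{-n-1}$ and their $\tau$-derivatives are uniformly bounded. Differentiating the resolvents gives $\|\Lambda_\xi^{n+1}\partial_\tau^la\|\le Cd^{-n-1-l}$. Therefore $\|\operatorname{Op}(e)\|\le Cd^{-k}$, and by \eqref{tn}
\[
|I_1-\Tr\operatorname{Op}(a)|\le\hbar\|F_z(H_1)\|_1\|\operatorname{Op}(e)\|\le C\mu^{n-1}d^{-k}.
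\]
Now $\Tr\operatorname{Op}(a)=\frac1{2\pi}\sum_l\int\Tr a(\tau,\hbar l)\,d\tau$ is a Riemann sum for $I_2$. Its error is at most $\int\|\partial_\xi a\|_1d\tau\,d\xi\le C\mu^{n-1}d^{-k}$. This proves the second bound.

For the third bound fix $(\tau,\xi)$. Let $(\chi_\iota)$ be a partition of unity subordinate to trivializing charts of $M$, and let $\tilde\chi_\iota$ be cut-offs in these charts equal to $1$ near $\supp\chi_\iota$. Put
\[
B:=\sum_\iota\tilde\chi_\iota\,[F_z(H_3)](y,\mu^{-1}D_y)\,\chi_\iota .
\]
The full semiclassical symbol of the differential operator $(H_2-z)(H_2+b)^n$ is $1/F_z(H_3)$ plus $\mu^{-1}$ times a polynomial in $(\xi,\eta)$ of degree at most $2n+2$, with uniformly smooth coefficients. Leibniz' rule and the Calder\'on--Vaillancourt theorem give $(H_2-z)(H_2+b)^nB=1+\mu^{-1}e'$ with $\|e'\|\le Cd^{-k}$. By \eqref{tn},
\[
|\Tr F_z(H_2)-\Tr B|\le\frac{C\mu^{n-2}d^{-k}}{1+\xi^2}.
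\]
Since $\Tr B=r(\mu/2\pi)^{n-1}\int F_z(H_3)\,dy\,d\eta$, integration in $(\tau,\xi)$ proves the third bound.

Finally let $q',q''$ lie in a bounded subset of $\cQ$. By the elliptic estimates and a Neumann series, $(q+w'q'+w''q'',z)$ is $d/2$-regular for $|w'|,|w''|\le cd$. The $I_i$ are holomorphic on this polydisc, and Cauchy's inequalities give the bounds for the derivatives.
\end{proof}

\section{Averaging over translations}\label{s5}

The following estimate is the main step of the proof.

\begin{prop}\label{key}
Let $L$ be a non-negative self-adjoint extension of an admissible operator, and let $\mu_0>0$. There are $C,T_0$ such that, for $T\ge T_0$ and $\mu:=\lambda T^{-p}\ge\mu_0$,
\begin{equation}\label{dyadic}
\Big|\Tr(\varphi_TE_\lambda)-c_n\lambda^n\int_X\varphi_T\,dv_p-TK(\mu)\Big|\le C\mu^{n-1}.
\end{equation}
If $L$ is fully elliptic, the left-hand side is at most $C(\mu^{n-1}+T^{-1})$ for all $\mu>0$ and $T\geq T_0$.
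\end{prop}

The proof occupies this section. We increase $T_0$ whenever necessary.

\subsection{The model operators}
View $(0,2\pi)$ as a subset of $\TT$. Choose real functions $\chi_1,\chi_2,\tilde\tau\in C^\infty(\TT)$ such that
\begin{itemize}
\item $\chi_1=1$ on $[\frac15,5]$ and $\supp\chi_1\subset(\frac16,6)$;
\item $\chi_2=0$ on $[\frac14,4]$ and $\chi_2=1$ outside $(\frac15,5)$;
\item $\tilde\tau\ge\frac17$ everywhere and $\tilde\tau=\tau$ on $[\frac16,6]$.
\end{itemize}
For $|\theta|\le\frac1{12}$ and $0\le\eps\le1/T$ put $\tau_\theta:=\tilde\tau+\theta$ and
\[
q^\eps_\theta:=\tau_\theta^{2p}\big(\chi_1^2\,Q(\eps/\tau_\theta)+\chi_2^2\big).
\]
These are Hermitian and form a uniform subset of $\cQ$. The monotonicity we shall use is
\begin{equation}\label{mono}
\partial_\theta q_\theta^\eps=a\,q_\theta^\eps+O(\eps),\qquad a:=2p/\tau_\theta\ge a_0>0 .
\end{equation}

The substitution $t=T(\tau+\theta)$ turns $\cJ$ into $\mu^{-1}J$. It thus identifies $H_\theta:=H_1(q_\theta^{1/T})$ with $\lambda^{-2}L$ over $\frac14<\tau<4$. The difference $\cJ(\chi_1u)-\chi_1\cJ u$ is supported where $\chi_2=1$, and is pointwise at most $C\hbar|u|\le CT^{-1}|\cJ u|$. Hence, for large $T$,
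\begin{equation}\label{pos}
\la H_\theta u,u\ra\ge\lambda^{-2}\la L\chi_1u,\chi_1u\ra+c\|\chi_2\cJ u\|^2\ge0 .
\end{equation}
If $L$ is fully elliptic, \eqref{coerc} and \eqref{pos} give moreover
\begin{equation}\label{gap}
H_\theta\ge c_1\mu^{-2},
\end{equation}
where $c_1>0$ does not depend on $\mu_0$, $\mu$ or large $T$.

Choose $0\le\beta\in C_c^\infty(-\frac1{12},\frac1{12})$ with integral $1$, and put $\psi_\theta(\tau):=\beta(\theta)\varphi(\tau+\theta)$. Define positive measures on $\R$ by
\[
\nu_i^\eps(F):=\int I_i(\psi_\theta,q_\theta^\eps;F)\,d\theta,\qquad i=1,2,3,
\]
and consider the signed measure
\[
\nu:=\nu_1^{1/T}-\nu_3^{1/T}-\nu_2^0+\nu_3^0 .
\]
On $\supp\psi_\theta$ we have $H_2(q^0_\theta)=(\tau+\theta)^{2p}\mu^{-2}P(\mu\xi)$. Changing variables, we find that the masses of $(-\infty,1)$ for $\nu_3^{1/T}$, $\nu_2^0$ and $\nu_3^0$ are, respectively,
\[
c_n\lambda^n\int\varphi_T\,dv_p,\qquad TG(\mu),\qquad Tc_nVm(n)\mu^n .
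\]
Therefore
\begin{equation}\label{mass}
\nu((-\infty,1))=\nu_1^{1/T}([0,1))-c_n\lambda^n\int\varphi_T\,dv_p-TK(\mu).
\end{equation}

\subsection{Complex translations}
Let $k$ be as in Lemma \ref{traces}. For $w=\theta+i\alpha$ with $0\le\alpha\le\alpha_0$, put
\[
q_w^\eps:=\sum_{l=0}^k\frac{(i\alpha)^l}{l!}\,\partial_\theta^lq_\theta^\eps ,
\]
and define $\psi_w$ in the same way. Then $\partial_{\bar w}q_w^\eps$, $\partial_{\bar w}\partial_\eps q_w^\eps$ and $\partial_{\bar w}\psi_w$ are $O(\alpha^k)$ in $C^\infty$. For small $\alpha_0$ the $q_w^\eps$ form a uniform set. By G\aa rding's inequality we can fix $b\ge2$ such that $\re H_i(q^\eps_w)\ge1-b$ for $i=1,2,3$.

\begin{lemma}\label{reg}
If $\alpha_0$ is small and $T_0$ is large, there is $c>0$ such that $(q_w^\eps,z)$ is $c(\alpha+|\im z|)$-regular whenever $\frac14\le\re z\le4$ and $-1\le\im z<0$.
\end{lemma}

\begin{proof}
Write $q=q_\theta^\eps$ and $f=(H_1(q_w^\eps)-z)u$. By G\aa rding's inequality,
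\[
\mathsf e:=\|\cJ u\|^2+\|u\|^2\le C(\|f\|\|u\|+\|u\|^2).
\]
By \eqref{mono}, $q_w^\eps=q+i\alpha aq+O(\alpha(\eps+\alpha))$, so
\[
\im\la f,u\ra=|\im z|\|u\|^2+\alpha\la aq\cJ u,\cJ u\ra+O(\alpha(\eps+\alpha)\mathsf e).
\]
Since $\cJ(au)=a\cJ u+O(\hbar|u|)$,
\[
\la aq\cJ u,\cJ u\ra=\re\la H_1(q)u,au\ra+O(\hbar\mathsf e)=\re\la f+zu,au\ra+O((\hbar+\alpha)\mathsf e).
\]
Here $\re\la zu,au\ra\ge\frac14a_0\|u\|^2$. Once $\hbar+\eps+\alpha$ is small enough, these relations give
\[
\big(|\im z|+\tfrac18a_0\alpha\big)\|u\|^2\le C\|f\|\|u\| .
\]
A strongly elliptic operator has index $0$, so $H_1(q_w^\eps)-z$ is invertible with the required bound. For $H_2$ and $H_3$ the factor $a$ is a constant, and the same computation applies without the terms in $\hbar$.
\end{proof}

\begin{lemma}\label{avg}
The measures $\nu_i^\eps$ have densities at most $CT\mu^n$ on $(\frac14,4)$, and $|\nu((-\infty,1))|\le C\mu^{n-1}$.
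\end{lemma}

\begin{proof}
Take $z$ as in Lemma \ref{reg} and set
\[
U(w):=(I_1-I_2)(\psi_w,q_w^{1/T};F_z)+\int_0^{1/T}\partial_\eps\big[(I_2-I_3)(\psi_w,q_w^\eps;F_z)\big]\,d\eps .
\]
Then $U$ has compact support in $\theta$, and $\int U(\theta)\,d\theta=\nu(F_z)$. The length $1/T$ of the interval of integration cancels the factor $T$ in the third bound of Lemma \ref{traces}. Thus, with $d=c(\alpha+|\im z|)$,
\[
|U(w)|\le C\mu^{n-1}d^{-k}.
\]
The $I_i$ are linear in $\psi$ and holomorphic in $q$. By the chain rule, every term of $\partial_{\bar w}U$ therefore contains one of the three factors of size $O(\alpha^k)$ listed above. Hence
\[
|\partial_{\bar w}U(w)|\le C\mu^{n-1}\alpha^kd^{-k}\le C'\mu^{n-1}.
\]
Stokes' formula on the strip $0\le\alpha\le\alpha_0$ now gives
\begin{equation}\label{upto}
|\nu(F_z)|\le\int|U(\theta+i\alpha_0)|\,d\theta+2\iint|\partial_{\bar w}U|\,d\theta\,d\alpha\le C\mu^{n-1},
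\end{equation}
uniformly as $\im z\to0$. The same argument applied to $I_i(\psi_w,q_w^\eps;F_z)$ gives $|\nu_i^\eps(F_z)|\le CT\mu^n$. By complex conjugation, both bounds also hold for $0<\im z\le1$.

The function $z\mapsto\nu_i^\eps(F_z)$ is the Stieltjes transform of the finite measure $(s+b)^{-n}\nu_i^\eps$, which is supported in $[1-b,\infty)$. Stieltjes inversion gives the bound on the densities. In particular there is no atom at $1$. If $\Gamma$ is the boundary of the rectangle $[-b,1]+i[-1,1]$, it follows that
\[
\nu((-\infty,1))=-\frac1{2\pi i}\oint_\Gamma(z+b)^n\,\nu(F_z)\,dz .
\]
To justify this, omit from $\Gamma$ a short segment centered at $1$. The integral of $(z+b)^n(s-z)^{-1}$ over the rest is bounded uniformly in $s\ge1-b$ and in the length of the segment, so dominated convergence applies.

On the right side of $\Gamma$ we use \eqref{upto}. On the other three sides $(q_\theta^\eps,z)$ is $1$-regular by self-adjointness, so $|U(\theta)|\le C\mu^{n-1}$ directly by Lemma \ref{traces}.
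\end{proof}

\subsection{Proof of Proposition \ref{key}}
Waves for $H_\theta$ travel in the variable $\tau$ with speed $O(\hbar)$, and $\varphi(\cdot+\theta)$ is supported in $(\frac13,3)$. So there is $\delta>0$ such that, on data supported there, $\cos(\sigma\sqrt{H_\theta})$ coincides with $\cos(\sigma\sqrt L/\lambda)$ for $|\sigma|\le\delta/\hbar$. Consequently, for every even Schwartz function $f$ with $\supp\hat f\subset[-\delta/\hbar,\delta/\hbar]$,
\[
\Tr\big(\varphi_Tf(\sqrt L/\lambda)\big)=\int f(\sqrt s)\,d\nu_1^{1/T}(s).
\]
Apply this to the functions \eqref{fpm}, with $\lambda$ replaced by $1$ and $S=\delta/\hbar$. For every $l$ we obtain
\begin{equation}\label{compare}
\big|\Tr(\varphi_TE_\lambda)-\nu_1^{1/T}([0,1))\big|\le C_l\int\Big(1+\frac{|\sqrt s-1|}\hbar\Big)^{-l}d\nu_1^{1/T}(s).
\end{equation}
Take $l=2n+2$. By Lemma \ref{avg}, the interval $(\frac14,4)$ contributes $O(\hbar T\mu^n)=O(\mu^{n-1})$. By Lemma \ref{traces} with $z=-b$, its complement contributes $O(\hbar^{2n+2}T\mu^n)$. Together with \eqref{mass} and Lemma \ref{avg}, this proves \eqref{dyadic}.

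Now let $L$ be fully elliptic. Choose $\mu_0\le1$ so small that $G=0$ on $(0,\mu_0]$ and $c_1\mu_0^{-2}\ge4$. For $\mu=\mu_0$ the measure $\nu_1^{1/T}$ is supported in $[4,\infty)$ by \eqref{gap}, so \eqref{compare} gives $\Tr(\varphi_TE_\lambda)\le C/T$. By monotonicity in $\lambda$, this holds for all $\mu\le\mu_0$. Moreover
\begin{equation}\label{uT}
u(T):=\int\varphi_T\,dv_p-Vm(n)T^{1-np}=O(T^{-np}),
\end{equation}
and the terms subtracted in \eqref{dyadic} add up to $c_n\lambda^nu(T)+TG(\mu)$. For $\mu\le\mu_0$ this is $O(\mu^n)$, which proves the last assertion.\qed

\section{Harmonic spinors at infinity}\label{s6}

Let $\oX$ be spin and $p\in\R$. By conformal covariance, $D_p$ is unitarily equivalent to $A:=t^{p/2}D_0t^{p/2}$, and $D_0$ is an elliptic cusp operator \cite[Sections 3 and 6]{Mo}. In particular $D_p^2$ is admissible. If $g_0$ is exact, the formula for the normal operator in \cite[Section 6]{Mo} says that on the end
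\begin{equation}\label{A}
t^{-p}A=D_\infty+t^{-1}Y,\qquad D_\infty=\gamma D_t+B,\qquad Y=Y_1(x)D_t+Y_0(x).
\end{equation}
Here $Y$ is a cusp operator of order $1$, $\gamma$ is a Hermitian involution, and $B$ is a self-adjoint operator on $M$ which anticommutes with $\gamma$. The square $B^2$ consists of $\epsilon_n$ copies of $(D^h)^2$. Thus $P(\xi)=\xi^2+B^2$. If $D^h$ is invertible, integration in $\xi$ shows that the function $Z$ of Theorem \ref{th2} is \eqref{ZD}.

In the rest of this section $g_0$ is exact and $p>1$, with no assumption on $D^h$. Let $\Pi$ be the orthogonal projection onto $\ker B$. It commutes with $\gamma$ and $B$. Since $D_\infty^2=D_t^2+B^2$, on $\R\times M$ we have
\begin{equation}\label{split}
\|D_t\Pi v\|+\|(1-\Pi)v\|_{H^{l+1}}\le C_l\|D_\infty v\|_{H^l},\qquad l\ge0 .
\end{equation}

\begin{lemma}\label{weight}
There is $\delta>0$ such that $\|t^\delta u\|\le C(\|u\|+\|Au\|)$ for all $u\in\Dom(A_{\max})$. Consequently $A$ has self-adjoint extensions, and all of them have discrete spectrum.
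\end{lemma}

\begin{proof}
By the closed graph theorem it suffices to show $t^\delta u\in L^2$, and we may assume that $u$ is supported in the end. Uniform ellipticity gives $u\in H^1$, so $D_\infty u\in t^{-1}L^2$ by \eqref{A}. Hence $D_t\Pi u\in t^{-1}L^2$ and $D_\infty(t(1-\Pi)u)\in L^2$. Inverting $D_\infty$ on the range of $1-\Pi$ by the Fourier transform, we get $t(1-\Pi)u\in H^1$. It follows that $Yu-Y_0(0)\Pi u\in t^{-1}L^2$.

Applying $\Pi$ to \eqref{A} now gives
\[
t\partial_t\Pi u+i\gamma\Pi Y_0(0)\Pi u\in t^{-\delta}L^2\qquad\text{for }0<\delta\le\min(p-1,1).
\]
So the $L^2$ function $w(s):=e^{s/2}\Pi u(e^s)$ satisfies $w'+Sw=f\in e^{-\delta s}L^2$, where $S$ is a constant matrix independent of $u$. Choose $\delta$ such that no eigenvalue of $S$ has real part in $(0,\delta]$. The Fourier transform provides a solution $w_1\in e^{-\delta s}L^2$ of the same equation. The difference $w-w_1$ solves the homogeneous equation and is square integrable at $+\infty$. It therefore involves only eigenvalues of real part greater than $\delta$. This proves the estimate.

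By the estimate and the local Rellich lemma, $\Dom(A_{\max})$ embeds compactly in $L^2$. So $A_{\min}-z$ is Fredholm for all $z\in\mathbb C$, with index independent of $z$. Hence the two deficiency indices agree, and every self-adjoint extension has compact resolvent.
\end{proof}

\begin{lemma}\label{tail}
Let $L$ be the square of a self-adjoint extension of $A$. Then, as $\lambda\to\infty$,
\[
\int_{\lambda^{1/p}}^\infty\Tr(\varphi_TE_\lambda)\,\frac{dT}T=O(\lambda^{1/p}).
\]
\end{lemma}

\begin{proof}
Let $\mu=\lambda T^{-p}\le1$, and let $u$ be a unit vector in the range of $E_\lambda$. By Lemma \ref{weight}, the norm of $u$ on $\{T/4\le t\le4T\}$ is at most $\alpha:=\min(1,C\lambda T^{-\delta})$. On this set $T^{-p}A$ is uniformly elliptic, and $\|(T^{-p}A)^lu\|\le\mu$ for $l\ge1$. Interior estimates give, on $\{T/3\le t\le3T\}$,
\[
\|u\|_{H^{n+1}}\le C(\alpha+\mu),\qquad\|T^{-p}Au\|_{H^n}\le C\mu .
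\]
Let $v:=\varphi_1(t/T)u$, where $\varphi_1\in C_c^\infty(\frac13,3)$ equals $1$ on $[\frac12,2]$. By \eqref{A}, $\|D_\infty v\|_{H^n}\le C(\mu+\alpha/T)$. Use \eqref{split}, the Sobolev embedding for $(1-\Pi)v$, and the one-dimensional inequality $\sup|\Pi v|^2\le C\|\Pi v\|\|D_t\Pi v\|$. We obtain
\[
\sup|v|^2\le C(\mu+\alpha/T)^2+C\alpha(\mu+\alpha/T)\le C'(\mu+\alpha^2/T).
\]
At each point, the trace of the kernel of $E_\lambda$ is at most $r$ times the supremum of $|u|^2$ over all such $u$. Hence
\[
\Tr(\varphi_TE_\lambda)\le C\big(\lambda T^{1-p}+\min(1,\lambda^2T^{-2\delta})\big).
\]
The integral in the statement is therefore $O(\lambda^{1/p}+\log\lambda)$.
\end{proof}

\section{Proofs of the main results}

\noindent\textbf{Proof of Theorem \ref{th2}.}
Fix $R\ge T_0$. By \eqref{part}, Proposition \ref{key} and \eqref{uT},
\begin{equation}\label{sum}
N(\lambda)=\Tr(\chi_RE_\lambda)+c_n\lambda^n\int_R^\infty u(T)\frac{dT}T+I(\lambda)+O\big(R^{-p(n-1)}\lambda^{n-1}+1\big),
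\end{equation}
where $I(\lambda):=\int_R^\infty G(\lambda T^{-p})\,dT$ and the implied constant is independent of $R$.

We first identify the volume terms. For $R'>R$ we have
\[
\int\chi_{R'}\,dv_p=\int\varphi(\tau)\Vol(\{t\le R'\tau\},g_p)\frac{d\tau}\tau,\qquad
\chi_{R'}-\chi_R=\int_R^{R'}\varphi_T\frac{dT}T .
\]
Letting $R'\to\infty$ and using the definition of $\cV$, we get
\begin{equation}\label{vol}
\int\chi_R\,dv_p+\int_R^\infty u(T)\frac{dT}T=\begin{cases}
\cV-\dfrac{Vm(n)R^{1-np}}{np-1}&\text{if } p\ne\frac1n,\\[8pt]
\cV+V\log R-nVm'(n)&\text{if } p=\frac1n .
\end{cases}
\end{equation}

Next we evaluate $I(\lambda)$ for fixed $R$. Put $s=1/p$ and note that $m(s)=1$.

If $s<n-1$, choose $a$ with $\max(s,n-\frac32)<a<n-1$. By Corollary \ref{KZ}, $|K(\mu)|\le C\mu^a$ for all $\mu>0$. Therefore
\[
I(\lambda)=c_n\frac{Vm(n)R^{1-np}}{np-1}\lambda^n+O(\lambda^a).
\]

If $s\ge n-1$, write $I(\lambda)=s\lambda^s\int_0^{\lambda R^{-p}}G(\mu)\mu^{-s-1}d\mu$. For $s\ne n$, Corollary \ref{KZ} gives
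\[
I(\lambda)=Z(s)\lambda^s+c_n\frac{Vm(n)R^{1-np}}{np-1}\lambda^n+O(\lambda^{n-3/2}).
\]
For $s=n$, let $C_0$ be the sum of the two integrals in \eqref{mellin} at $n$. Comparing Laurent series, we see that $Z$ has residue $nc_nV$ and that $nC_0=Z_0-c_nV+nc_nVm'(n)$. In this case
\[
I(\lambda)=\lambda^n\big(nC_0+nc_nV\log\lambda-c_nV\log R\big)+O(\lambda^{n-3/2}).
\]

In all three cases the terms depending on $R$ and $\varphi$ cancel against those in \eqref{vol}. So \eqref{sum} becomes
\begin{equation}\label{final}
\limsup_{\lambda\to\infty}\lambda^{1-n}\Big|N(\lambda)-W(\lambda)-\Big(\Tr(\chi_RE_\lambda)-c_n\lambda^n\int\chi_R\,dv_p\Big)\Big|\le CR^{-p(n-1)}.
\end{equation}
Lemma \ref{local}(a) now gives \eqref{main}. If $g_p$ is aperiodic, apply Lemma \ref{local}(b) and let $R\to\infty$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th1}.}
For $p\le1$ the metric is complete, so $D_p$ is essentially self-adjoint. If $p\le0$, disjoint translates in $t$ of one compactly supported spinor form an orthogonal sequence of constant norm on which $A$ is bounded. If $p\le1$ and $0\ne e\in\ker B$, the same is true of the spinors $T^{-1/2}\varphi_Te$ with $T=5^l$, by \eqref{A}. In these cases the resolvent is not compact.

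If $p>0$ and $D^h$ is invertible, then $D_p$ is essentially self-adjoint \cite[Theorem 1]{Mo}, and Theorem \ref{th2} applies to its square.

There remains the case $p>1$ with $D^h$ not invertible. By Lemma \ref{weight}, self-adjoint extensions exist and have discrete spectrum. Let $L$ be the square of one of them, and put $T_*:=\lambda^{1/p}$. In \eqref{part}, use \eqref{dyadic} with $\mu_0=1$ for $R\le T\le T_*$, and Lemma \ref{tail} for $T\ge T_*$. This gives
\begin{align*}
N(\lambda)={}&\Tr(\chi_RE_\lambda)+c_n\lambda^n\int(\chi_{T_*}-\chi_R)\,dv_p+\int_R^{T_*}K(\lambda T^{-p})\,dT\\
&+O\big(R^{-p(n-1)}\lambda^{n-1}+\lambda^{1/p}\big).
\end{align*}
Replacing $\chi_{T_*}$ by $1$ costs $O(\lambda^nT_*^{1-np})=O(\lambda^{1/p})$. Since $1/p<1\le n-1$, the integral of $K$ is $O(\lambda^a)$ for some $a<n-1$, as before. Thus \eqref{final} holds, and we conclude in the same way.\qed

\medskip
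\noindent\textbf{Proof of Theorem \ref{th3}.}
The spherical harmonics of degree $k$ on the unit sphere $S^n$ form a space of dimension at least $2c_0k^{n-1}$, with $c_0>0$. Fix a point $o$, an equator through $o$, and $\eps\in(0,1)$ with $2\eps^{n-1}\le c_0$. Put $l:=[\eps k]$. We require that the restrictions to the equator of $u$ and of its normal derivative have no Taylor terms of degree less than $l$ at $o$. These are at most $2l^{n-1}$ linear conditions, so they define a subspace $\mathcal H_k$ of dimension at least $c_0k^{n-1}$.

By the eigenvalue equation, all derivatives of order less than $l$ of $u\in\mathcal H_k$ vanish at $o$. On each great circle, $u$ is a trigonometric polynomial of degree at most $k$. Bernstein's inequality and Taylor's formula give, at distance at most $\varrho:=\eps/10$ from $o$ and for large $k$,
\[
|u|\le\frac{(k\varrho)^l}{l!}\|u\|_\infty\le C2^{-l}k^{(n-1)/2}\|u\|_{L^2}.
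\]
By interior estimates, $du$ is also exponentially small on the cap of radius $\varrho/2$.

Let $\phi$ be a Killing spinor of length $1$ with $\nabla_v\phi=\frac12v\cdot\phi$. A direct computation, as in \cite{Ba1}, gives $(D+\frac12)^2(u\phi)=(\Delta u+\frac{(n-1)^2}4u)\phi$ on $S^n$.

The complement of the closed cap of radius $\varrho/4$ about $o$ is a ball. Change $g_p$ inside the given ball of $X$ so that it contains an isometric copy of this complement. Let $\chi$ be a cut-off supported in it and equal to $1$ outside the cap of radius $\varrho/2$. For $u\in\mathcal H_k$,
\[
\big\|\big((D_p+\tfrac12)^2-(k+\tfrac{n-1}2)^2\big)(\chi u\phi)\big\|\le Ce^{-ck}\|\chi u\phi\| .
\]
By the spectral theorem, at least $c_0k^{n-1}$ eigenvalues lie within $Ce^{-ck}$ of the two points $-\frac12\pm(k+\frac{n-1}2)$. So $N$ increases by at least $\frac12c_0k^{n-1}$ on an exponentially short interval at bounded distance from $k$. On this interval $W$ varies by $o(1)$. Hence $N-W$ is not $o(\lambda^{n-1})$.\qed

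\section{Failure of the Weyl law for general cusp metrics}

For exact metrics, the eigenvalues of the normal operator of $D_0$ vanish at most to first order in $\xi$. For general cusp metrics they can vanish to higher order, and we use this to prove Theorem \ref{th4}. The construction combines two known effects. One is the vanishing of the velocity at a Dirac point in a periodic potential \cite{BF}. The other is the existence of harmonic spinors on Berger spheres \cite{Hi}.

Let $h_\ell$ be the metric on $S^3$ obtained from the unit round metric by multiplying the length of the Hopf fibers by $\ell$. Let $\mathcal D_\ell$ be its Dirac operator, written in a left-invariant orthonormal frame adapted to the fibers. By \cite[Section 3.1]{Hi}, its eigenvalues are, up to an overall sign,
\[
\frac\ell2+\frac k\ell,\qquad\frac\ell2\pm\frac1\ell\sqrt{4kl\ell^2+(k-l)^2},\qquad k,l=1,2,\dots
\]
For $4\le\ell\le\frac92$ the smallest absolute value is $\frac\ell2-2$.

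Let $\oX:=\TT^2\times\overline{B^4}$, with the spin structure which is periodic on $\TT^2$. Let $j_0$ be a positive zero of the Bessel function $J_0$, and put $\Phi(y):=2j_0\sin y$. For a large constant $b$, choose a metric which for $t\ge2b$ equals
\[
g_0=dt^2+dy^2+(dz+\Phi(y)\,dt)^2+h_{\ell(t)},\qquad\ell(t):=4+b/t,\quad(y,z)\in\TT^2 .
\]
This is a cusp metric. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The orthonormal fields $\partial_y$, $\partial_t-\Phi\partial_z$, $\partial_z$ on $\R\times\TT^2$ are divergence-free, and their only non-zero bracket is $[\partial_y,\partial_t-\Phi\partial_z]=-\Phi'\partial_z$. So the Dirac operator of this factor is
\[
D'=\sigma_1D_y+\sigma_2(D_t-\Phi D_z)+\sigma_3D_z\pm\tfrac14\Phi',
\]
with a sign depending on conventions. The dependence of $\ell$ on $t$ contributes to $D_0$ only a mean curvature term, which disappears in the trivialization of Section \ref{s2}. Hence on the end
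\[
D_0=D'\otimes\sigma_1+\mathcal D_{\ell(t)}\otimes\sigma_2 ,
\]
acting on $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$. The operators $D'$ and $\mathcal D_\ell$ act on the first and second factor.

\medskip
\noindent\textbf{Proof of Theorem \ref{th4}.}
The cross term in $D_0^2$ is given by $[D',\mathcal D_{\ell(t)}]=-i\sigma_2\ell'(t)\,\partial_\ell\mathcal D_\ell$. We have $|\ell'|=bt^{-2}$, and $\|\partial_\ell\mathcal D_\ell v\|\le C(\|\mathcal D_\ell v\|+\|v\|)$ on $S^3$. So for $v\in C_c^\infty(\{t>2b\})$, with $C$ independent of $b$,
\[
\|D_0v\|^2\ge\tfrac12\|\mathcal D_{\ell(t)}v\|^2-Cb\|v/t\|^2\ge\big(\tfrac18b^2-Cb\big)\|v/t\|^2 .
\]
Fix $b$ so large that $\|D_0v\|\ge2\|v/t\|$. Since $g_0$ is complete, this extends to all $v\in L^2$ supported in $\{t>2b\}$ with $D_0v\in L^2$.

Let $1<p\le2$, and let $u\in\Dom(A_{\max})$ be supported in $\{t>2b\}$. For $\eps>0$ put $w:=t^{p/2}(1+\eps t)^{-p}$ and $v:=wt^{p/2}u\in L^2$. Since $|w'/w|\le1/t$ and $wt^{-p/2}\le1$, we have $|D_0v|\le|Au|+|v|/t$. Therefore $\|v/t\|\le\|Au\|$. Letting $\eps\to0$ gives
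\[
\|t^{p-1}u\|\le\|Au\| .
\]
It follows that $\Dom(A_{\max})$ embeds compactly in $L^2$. Moreover, $[A,\chi_R]$ is $O(t^{p-1})$ and is supported in $\{t\ge R/2\}$. So $\chi_Ru\to u$ in the graph norm for every $u\in\Dom(A_{\max})$. Thus $D_p$ is essentially self-adjoint with discrete spectrum.

Put $U:=\exp(\mp i\sigma_1\Phi/4)$. On spinors independent of $z$,
\[
U^{-1}D'U=\sigma_1D_y+\Gamma(y)D_t,\qquad\Gamma(y):=\sigma_2\exp(\mp i\sigma_1j_0\sin y).
\]
The mean value of $\Gamma$ is $J_0(j_0)\sigma_2=0$. So, for a constant unit vector $w_0$, there is a periodic $w_1(y)$ with $\sigma_1D_yw_1=-\Gamma w_0$. For every function $f(t)$ we then have
\[
D'\,U\big(fw_0+(D_tf)w_1\big)=(D_t^2f)\,U\Gamma w_1 .
\]
Choose $0\ne\phi\in\ker\mathcal D_4$ and $0\ne e\in\mathbb C^2$, and put
\[
u_f:=U\big(fw_0+(D_tf)w_1\big)\otimes\phi\otimes e .
\]
Let $f$ be a fixed bump function, rescaled to an interval of length $\sqrt T$ inside $[T,2T]$. Then $\|D_t^2f\|\le CT^{-1}\|f\|$ and $\mathcal D_{\ell(t)}\phi=O(1/t)$. For large $T$ we get $\|D_0u_f\|\le CT^{-1}\|u_f\|$, and hence $\|Au_f\|\le CT^{p-1}\|u_f\|$.

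There are $[\sqrt T]$ such spinors with disjoint supports. By the min-max principle, $N(C'T^{p-1})\ge[\sqrt T]$, which is the asserted lower bound.\qed

\end{document}
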